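The paper below shows that the $G$-invariant holomorphic Morse inequalities are not sharp. It also shows that Demailly's converse fails for torus-invariant metrics on projective toric manifolds. This falls short of the larger goal, Demailly's converse for arbitrary metrics on projective manifolds, which I could not settle (see Remark 1.7).

```latex
\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
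\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the sharpness of $G$-invariant holomorphic Morse inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic Morse inequalities bound the cohomology of the powers of a line bundle $L$
by curvature integrals, and Puchol proved a version of them for the part of the
cohomology fixed by a compact Lie group $G$. We ask whether these bounds become
equalities when the $G$-invariant metric of $L$ is optimized. On projective toric
manifolds of dimension $n\geq5$, Puchol's weak inequality in degree $q$ is always sharp
if and only if $q\in\{0,1,n-1,n\}$. No algorithm decides, for a given toric line bundle,
whether it is sharp in degree $2$. Demailly's conjectural formula for asymptotic
cohomology fails for invariant metrics when $2\leq q\leq n-2$. There are even line
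bundles whose positive powers have no cohomology in low degrees, over any field, while
the Morse integrals of index $2$ of all invariant metrics are bounded away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Morse function on a compact manifold has at least as many critical points of index
$q$ as the $q$-th Betti number. It is classical that this bound cannot always be
attained. Torsion in the integral homology forces more critical points, and so does the
fundamental group. Smale \cite{Sm} proved that torsion is the only obstruction on closed
simply connected manifolds of dimension at least $6$.

Following Witten's spectral approach to Morse theory \cite{Wi}, Demailly \cite{D85}
found a counterpart of these inequalities in complex geometry; see \cite{Bi,MM} for
proofs by the heat equation. Let $(L,h)$ be a Hermitian holomorphic line bundle on a
compact complex manifold $M$ of dimension $n$. Let $M(q)$ be the open set where the
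Chern form $c_1(L,h)$ is non-degenerate with $q$ negative eigenvalues. Put
\begin{equation}
\wh h^q(M,L)=\limsup_{p\to+\infty}\frac{n!}{p^n}\dim H^q(M,L^p),\qquad
I_q(h)=\int_{M(q)}(-1)^qc_1(L,h)^n .
\end{equation}
The numbers $\wh h^q$ are the asymptotic cohomological functions of K\"uronya \cite{Ku}.
The weak holomorphic Morse inequalities say that $\wh h^q(M,L)\leq I_q(h)$.

Demailly \cite{D10,D11} asked whether there is nothing more to the Morse integrals than
cohomology, that is, whether
\begin{equation}\label{question}
\wh h^q(M,L)=\inf_h I_q(h).
\end{equation}
This is an asymptotic converse to the Andreotti--Grauert vanishing theorem. For
projective $M$, he proved it when $q=0$ and when $n\leq2$ \cite{D11}. In degree $0$, the
analogous formula for real $(1,1)$-classes is now known on compact K\"ahler manifolds,
as a consequence of Tosatti's work \cite{To}, and on manifolds of Fujiki's class
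$\mathcal C$ \cite[Cor.~0.5]{LMMQ}. Equality \eqref{question} would mean that the
obstructions of real Morse theory have no holomorphic counterpart.

In the equivariant setting, a connected compact Lie group $G$ of dimension $d$ acts on
$(M,L,h)$, and the Kostant formula gives a moment map $\mu$. Suppose that $0$ is a
regular value of $\mu$, that $G$ acts freely on $P=\mu^{-1}(0)$, and that the form
$c_1(L,h)(\cdot\,,J\cdot)$ is non-degenerate on the orbits in $P$, with $r$ negative
eigenvalues. Then $M_G=P/G$ is a complex manifold, $L$ induces a Hermitian holomorphic
line bundle $L_G$ on it with Chern form $\omega_G$, and Puchol \cite{Pu} proved that
\begin{equation}\label{puchol}
\dim H^q(M,L^p)^G\leq\frac{p^{n-d}}{(n-d)!}\int_{M_G(q-r)}(-1)^{q-r}\omega_G^{n-d}
+o(p^{n-d}).
\end{equation}
If $P$ is disconnected, $r$ is only locally constant, and the integral is to be read
component by component. Here the reduction itself changes with $h$. The analogue of
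\eqref{question} is to ask whether a good choice of invariant metric makes
\eqref{puchol} asymptotically an equality.

In this paper we answer this question negatively. We also show that \eqref{question}
fails on projective manifolds when the infimum is taken over invariant metrics. Both
obstructions of real Morse theory, torsion and the fundamental group, do occur.

Our examples are toric, and the tools are classical. The description of toric
cohomology by simplicial complexes is due to Demazure \cite{Dz}, and its asymptotic form
to Hering, K\"uronya and Payne \cite{HKP}. Its relation with the moment map of an
indefinite curvature form goes back, for the Euler characteristic, to Karshon and Tolman
\cite{KT}. Its relation with Morse theory is familiar from mirror symmetry \cite{Ab}.
The six-vertex projective plane is the standard source of dependence on the
characteristic since Reisner \cite{Re}. The closest precedent for our use of torsion is
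Ottem's proof \cite{Ot} that $q$-ample line bundles need not be $q$-positive. His
theorem concerns all metrics, but it gives no lower bound for a Morse integral.

Let us describe the setting and the results precisely. Let $M$ be a smooth projective
toric variety of dimension $n$ with fan $\Sigma$, and let $G=(S^1)^n$ be its compact
torus. We write $v$ for the primitive generators of the rays of $\Sigma$, and $D_v$ for
the corresponding divisors. Integers $a_v$ define an equivariant line bundle
\[
L=\OO_M\Big(\sum_v a_vD_v\Big).
\]
We call $(M,L)$ a \emph{toric pair}. The same data define a variety $M_\F$, with a line
bundle still denoted by $L$, over every field $\F$. Set
\begin{equation}
I_q^G(L)=\inf\{I_q(h)\,:\,h\text{ is a smooth $G$-invariant metric on }L\}.
\end{equation}

Whenever we discuss the reduction, we impose the following condition.

\begin{assumption}\label{assum}
All the integers $a_v$ are non-zero.
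\end{assumption}

It keeps $P$ inside the open orbit, whatever the metric. If $0$ is a regular value of
$\mu$, then $M_G$ is a finite set, and we denote by $\nu_q(h)$ the number of its points
for which $r=q$ (see Lemma \ref{reduction}). This is the leading term on the right-hand
side of \eqref{puchol}. The optimal constant in \eqref{puchol} is therefore
\begin{equation}
\nu_q(L)=\min\{\nu_q(h)\,:\,h\text{ is $G$-invariant and $0$ is a regular value of }\mu\}.
\end{equation}
The left-hand side of \eqref{puchol} does not depend on $p\geq1$ in this setting.

\begin{thm}\label{thm-reduction}
Let $n\geq5$.
\begin{enumerate}
\item If $q\in\{0,1,n-1,n\}$, then $\nu_q(L)=\dim H^q(M,L)^G$ for every toric pair of
dimension $n$ satisfying Assumption \ref{assum}.
\item If $2\leq q\leq n-2$, then for every $k\geq1$ there is such a pair with
\[
H^q(M,L^p)^G=0\quad\text{for all }p\geq1,\qquad\text{and}\qquad\nu_q(L)\geq k .
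\]
\end{enumerate}
\end{thm}

The failure in (2) persists for reductions of any positive dimension, as we show in
Section \ref{sect-positive}. The next theorem shows that no computable correction term
can turn \eqref{puchol} into an equality.

\begin{thm}\label{thm-undecidable}
There is no algorithm which, given a toric pair satisfying Assumption \ref{assum},
decides whether $\nu_2(L)=\dim H^2(M,L)^G$. In particular, $\nu_2(L)$ is not a
computable function of $\Sigma$ and of the integers $a_v$.
\end{thm}

We turn to Demailly's formula.

\begin{thm}\label{thm-demailly}
\begin{enumerate}
\item For $n\geq5$ and $2\leq q\leq n-2$, there is a toric pair of dimension $n$ such
that $\wh h^q(M,L)<I_q^G(L)$.
\item For every $q\geq2$, there is a toric pair such that $I_q^G(L)>0$, although
$H^j(M,L^p)=0$ for all $j\leq q$ and all $p\geq1$.
\item For every $m\geq3$, there is a toric pair such that $I_2^G(L)>0$, although
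$H^j(M_\F,L^p)=0$ for all $j<m$, all $p\geq1$ and all fields $\F$.
\end{enumerate}
\end{thm}

The lower bounds in these theorems come from a strengthening of the holomorphic Morse
inequalities. Let $\Delta$ be the simplicial $(n-1)$-sphere whose simplices are the
non-zero cones of $\Sigma$. For $\ell\in\R^n$, let $\Delta_\ell$ be the full subcomplex
on the vertices $v$ such that $a_v+\langle\ell,v\rangle<0$. For a group $\Gamma$, let
$w(\Gamma)$ be the least number of elements which generate $\Gamma$ as a normal
subgroup.

\begin{thm}\label{thm-general}
Let $(M,L)$ be a toric pair and let $h$ be a $G$-invariant metric. For every field $\F$
and every $q$,
\begin{equation}\label{all-char}
\sum_{j=0}^q(-1)^{q-j}\wh h^j(M_\F,L)\leq\sum_{j=0}^q(-1)^{q-j}I_j(h),
\qquad \wh h^q(M_\F,L)\leq I_q(h).
\end{equation}
Suppose moreover that Assumption \ref{assum} holds, and let $\mathcal C_0$ be the open
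set of those $\ell$ for which each $a_v+\langle\ell,v\rangle$ has the sign of $a_v$.
Then
\begin{equation}\label{nu-bound}
\nu_q(L)\geq\dim\wt H^{q-1}(\Delta_0;\F).
\end{equation}
If in addition $\Delta_0$ is non-empty and connected, then
\begin{equation}\label{pi1-bound}
\nu_2(L)\geq w(\pi_1\Delta_0),\qquad
I_2(h)\geq n!\,\vol(\mathcal C_0)\,w(\pi_1\Delta_0).
\end{equation}
\end{thm}

\begin{rem}
The simplest example is the permutohedral fivefold, with the coefficients $a_v=\pm1$
given by the six-vertex triangulation of $\R\PP^2$. For this pair all the groups
$H^j(M,L^p)^G$, $p\geq1$, vanish, but no invariant metric has an empty reduction.
Moreover $I_q^G(L)\geq\wh h^q(M,L)+32$ for $q=2,3$.
\end{rem}

\begin{rem}\label{limits}
We do not decide \eqref{question} itself, in which all metrics are allowed. Our proof
uses invariance in an essential way, and $I_q$ cannot be assumed to decrease under
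averaging. What Theorem \ref{thm-demailly} proves is the following alternative: either
\eqref{question} is false on some projective toric manifold, or, in our examples, all
nearly optimal metrics break the symmetry. In particular, \eqref{question} cannot be
proved by a construction which produces invariant metrics from invariant data, such as
the envelopes and Bergman kernels available in degree $0$. We do not treat $n=3,4$, nor
the equality $\wh h^q=I_q^G$ for $q=1,n-1$.
\end{rem}

Here is an outline of the proofs. An invariant metric is described by a function $u$ on
$\R^n$, and $I_q(h)$ counts, on average over $\ell$, the critical points of index $q$ of
$u+\langle\ell,\cdot\rangle$. For almost every $\ell$, these critical points give a cell
structure on $\R^n$ relative to a sublevel set. That set has the homotopy type of
$\Delta_\ell$, independently of the metric. The Dolbeault cohomology only sees the
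complex cohomology of $\Delta_\ell$, whereas the cell structure depends on its whole
homotopy type. Since every finite complex occurs as some $\Delta_0$, we get the lower
bounds. For the upper bounds, we confine the critical points to a compact cobordism and
simplify its handle decomposition.

In Section \ref{sect-toric}, we recall the cohomology of toric line bundles and describe
their invariant metrics. Section \ref{sect-reduction} identifies the reduction and the
Morse integrals, and contains the proof of Theorem \ref{thm-general}. Metrics with small
reduction are built in Section \ref{sect-handles}, and the toric pairs that we need in
Section \ref{sect-examples}. In Section \ref{sect-proofs}, we prove Theorems
\ref{thm-reduction}, \ref{thm-undecidable} and \ref{thm-demailly}, and we extend the
counterexamples to reductions of positive dimension.

\section{Line bundles and invariant metrics on a toric manifold}\label{sect-toric}

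This section collects the facts on toric pairs used later. Our reference for toric
varieties is \cite{CLS}.

\subsection{The cohomology of $L^p$}

Let $\psi\colon\R^n\to\R$ be the function which is linear on the cones of $\Sigma$ and
satisfies $\psi(v)=a_v$. For any function $f$ on $\R^n$, we write
$f_\ell=f+\langle\ell,\cdot\rangle$. Put
\[
b_q(\ell;\F)=\dim\wt H^{q-1}(\Delta_\ell;\F),
\]
with the convention $\wt H^{-1}(\emptyset;\F)=\F$. The cohomology of $L^p$ is graded by
the characters $\lambda\in\Z^n$ of the torus. By Demazure's theorem (\cite{Dz}; see also
\cite[Thm.~9.1.3]{CLS}), for $p\geq1$ and for every field $\F$,
\begin{equation}\label{demazure}
H^q(M_\F,L^p)_\lambda\simeq\wt H^{q-1}(\Delta_{\lambda/p};\F).
\end{equation}
In particular,
\begin{equation}\label{invariant-part}
\dim H^q(M,L^p)^G=b_q(0;\C)\qquad\text{for all }p\geq1.
\end{equation}

\begin{lemma}\label{negative-set}
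For $t>0$, the inclusion $\{\psi_\ell\leq-t\}\subset\{\psi_\ell<0\}$ is a homotopy
equivalence, and both sets have the homotopy type of $\Delta_\ell$. If $|\ell|$ is large
enough, $\Delta_\ell$ is contractible.
\end{lemma}

\begin{proof}
The first assertion holds because $\psi_\ell$ is positively homogeneous.

Write $x\in\R^n$ as a non-negative combination of the generators of a cone containing
it. Split this sum as $x=x_-+x_+$, where $x_-$ gathers the generators with
$\psi_\ell(v)<0$. The maps $x\mapsto x_\pm$ are well defined and continuous, and
\[
\psi_\ell\big(x_-+(1-s)x_+\big)\leq\psi_\ell(x)\qquad\text{for }0\leq s\leq1.
\]
Thus $\{\psi_\ell<0\}$ deformation retracts onto the cone over $\Delta_\ell$ with its
apex removed.

Finally, let $|\ell|$ exceed the Lipschitz constant of $\psi$. On each line parallel to
$\ell$, the function $\psi_\ell$ increases strictly from $-\infty$ to $+\infty$. Hence
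$\{\psi_\ell<0\}$ is the region below a continuous graph, which is contractible.
\end{proof}

We call the hyperplanes $\{\ell:a_v+\langle\ell,v\rangle=0\}$ the \emph{walls}. The
function $b_q(\cdot\,;\F)$ is bounded, has bounded support, and is locally constant off
the walls. Summing \eqref{demazure} over $\lambda$ gives a Riemann sum, so that, as in
\cite{HKP},
\begin{equation}\label{hhat}
\wh h^q(M_\F,L)=n!\int_{\R^n}b_q(\ell;\F)\,d\ell .
\end{equation}

\subsection{The potential of an invariant metric}

On the open orbit $(\C^*)^n$, write $-\log z_j=\zeta_j=x_j+\ic\,\theta_j$. Let $s$ be
the canonical meromorphic section of $L$. It is invariant, and its divisor is
$\sum a_vD_v$. A $G$-invariant metric $h$ has a smooth \emph{potential}
$u\colon\R^n\to\R$, defined by
\[
|s|_h=e^{-u(x)}.
\]
Adding to $u$ a smooth function with compact support gives the potential of another
smooth invariant metric.

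\begin{lemma}\label{potential}
The function $u-\psi$ is bounded. There is a constant $C_0$ such that, for every maximal
cone with generators $v_1,\dots,v_n$ and every $x=\sum y_iv_i$ with all $y_i\geq0$,
\begin{equation}\label{gradient}
|du_x(v_i)-a_{v_i}|\leq C_0e^{-y_i}.
\end{equation}
In particular, if $\ell$ lies on no wall, then $|du_\ell|$ is bounded below by a
positive constant outside a compact set.
\end{lemma}

\begin{proof}
The cone defines a chart $\C^n\subset M$ whose coordinates satisfy $|w_i|=e^{-y_i}$. The
points of the cone correspond to points of the closed unit polydisc. The section
$s\prod_iw_i^{-a_{v_i}}$ is a holomorphic frame of $L$ on this chart. Therefore
\[
u-\sum_ia_{v_i}y_i=g(w),
\]
where $g$ is smooth on $\C^n$. On the polydisc, $g$ and its first derivatives are
bounded. Since
$\partial/\partial y_i=-(w_i\partial/\partial w_i+\bar w_i\partial/\partial\bar w_i)$,
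the first two assertions follow.

If $|x|$ is large, then some $y_i$ is large, and \eqref{gradient} gives
$|du_\ell(v_i)|\geq\frac12|a_{v_i}+\langle\ell,v_i\rangle|$. This proves the last
assertion.
\end{proof}

\section{The reduction of $M$ and the Morse integrals}\label{sect-reduction}

In Section \ref{sect-crit}, we express $\nu_q(h)$ and $I_q(h)$ through critical points.
In Section \ref{sect-morse}, we apply Morse theory to the potential and obtain Theorem
\ref{thm-general}.

\subsection{The reduction and the critical points of the potential}\label{sect-crit}

On the open orbit, with $u_{jk}=\partial^2u/\partial x_j\partial x_k$, we have
\begin{equation}\label{curvature}
c_1(L,h)=\frac{\ic}{\pi}\partial\bar\partial u
=\frac{\ic}{4\pi}\sum_{j,k}u_{jk}\,d\zeta_j\wedge d\bar\zeta_k
=\frac1{2\pi}\sum_{j,k}u_{jk}\,dx_j\wedge d\theta_k .
\end{equation}
Let $\nu_q(h,\ell)$ be the number of non-degenerate critical points of index $q$ of
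$u_\ell$.

\begin{lemma}\label{reduction}
Under Assumption \ref{assum}, the set $P$ lies in the open orbit and equals
$\Crit(u)\times G$. The value $0$ is regular if and only if $u$ is a Morse function. In
that case $M_G=\Crit(u)$ is finite, the form $c_1(L,h)(\cdot\,,J\cdot)$ is
non-degenerate on the orbits in $P$, and $\nu_q(h)=\nu_q(h,0)$.
\end{lemma}

\begin{proof}
The section $s$ is invariant and $\nabla^Ls=-2\,\partial u\otimes s$. So the Kostant
formula gives $\mu=\pm\frac1{2\pi}du$ on the open orbit, with a sign depending only on
conventions.

A point outside the open orbit lies in one of the closed polydiscs of Lemma
\ref{potential}, and some coordinate $w_i$ vanishes there. By \eqref{gradient} and
continuity, $\mu(v_i)=\pm a_{v_i}/2\pi\neq0$ at this point. This identifies $P$.

On the open orbit, $\mu$ depends only on $x$, and its differential is
$\pm\frac1{2\pi}\Hess u$. By \eqref{curvature}, the matrix of
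$c_1(L,h)(\cdot\,,J\cdot)$ in the frame $(\partial/\partial\theta_j)$ is
$\frac1{2\pi}\Hess u$. Lastly, $\Crit(u)$ is compact by Lemma \ref{potential}. The
remaining assertions follow.
\end{proof}

\begin{lemma}\label{crofton}
For almost every $\ell$, $u_\ell$ is a Morse function, and
\[
I_q(h)=n!\int_{\R^n}\nu_q(h,\ell)\,d\ell .
\]
\end{lemma}

\begin{proof}
The first assertion is Sard's theorem for the map $-du\colon\R^n\to\R^n$. Let $O_q$ be
the open set where $\Hess u$ is non-degenerate of index $q$. By \eqref{curvature},
$M(q)$ meets the open orbit in $O_q\times G$, and
\[
I_q(h)=n!\int_{O_q}|\det\Hess u|\,dx .
\]
The area formula for $-du$ on $O_q$ completes the proof.
\end{proof}

\subsection{Morse theory of the potential}\label{sect-morse}

\begin{prop}\label{cells}
Suppose that $\ell$ lies on no wall and that $u_\ell$ is a Morse function. For $C$ large
enough, $U_C=\{u_\ell\leq-C\}$ has the homotopy type of $\Delta_\ell$, and $\R^n$ is
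obtained from $U_C$, up to homotopy, by attaching $\nu_q(h,\ell)$ cells of dimension $q$
for each $q$.
\end{prop}

\begin{proof}
By Lemma \ref{potential}, $u_\ell$ has finitely many critical points and satisfies the
Palais--Smale condition for the Euclidean metric. Let $B=\sup|u-\psi|$. Take $C>B$
larger than the absolute values of all critical values. The statement on cells is then
the fundamental theorem of Morse theory under the Palais--Smale condition \cite{Pa}.

There is no critical value in $]-\infty,-C]$, so $U_{C+2B}\subset U_C$ is a homotopy
equivalence. Consider the three inclusions
\[
U_{C+2B}\ \subset\ \{\psi_\ell\leq-C-B\}\ \subset\ U_C\ \subset\ \{\psi_\ell\leq-C+B\}.
\]
The composition of the first two is a homotopy equivalence. So is the composition of the
last two, by Lemma \ref{negative-set}. The middle inclusion thus has a right and a left
homotopy inverse, and it is a homotopy equivalence. We conclude by Lemma
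\ref{negative-set}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $\ell$ be as in Proposition \ref{cells}. As $\R^n$ is contractible,
$H^q(\R^n,U_C;\F)\simeq\wt H^{q-1}(\Delta_\ell;\F)$. The cellular complex of the pair
$(\R^n,U_C)$ then gives
\begin{equation}\label{pointwise}
\sum_{j=0}^q(-1)^{q-j}b_j(\ell;\F)\leq\sum_{j=0}^q(-1)^{q-j}\nu_j(h,\ell),
\qquad b_q(\ell;\F)\leq\nu_q(h,\ell).
\end{equation}
These inequalities hold for almost every $\ell$. Integrating them, and using
\eqref{hhat} and Lemma \ref{crofton}, we get \eqref{all-char}. Under Assumption
\ref{assum}, the point $\ell=0$ lies on no wall. So \eqref{nu-bound} follows from
\eqref{pointwise} and Lemma \ref{reduction}.

Suppose that $\Delta_\ell$ is non-empty and connected. Up to homotopy, we may attach the
cells by increasing dimension. After the cells of dimension $0$ and $1$, we have a
connected space whose fundamental group is the free product of $\pi_1\Delta_\ell$ and a
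free group. Since $\R^n$ is simply connected, this product is normally generated by the
boundaries of the $2$-cells. Projecting onto the factor $\pi_1\Delta_\ell$, we find
\[
\nu_2(h,\ell)\geq w(\pi_1\Delta_\ell).
\]
For $\ell=0$, this is the first inequality in \eqref{pi1-bound}. For the second, observe
that $\Delta_\ell=\Delta_0$ when $\ell\in\mathcal C_0$, and apply Lemma \ref{crofton}.
\end{proof}

\section{Construction of metrics with small reduction}\label{sect-handles}

Throughout this section, Assumption \ref{assum} is in force. We first place all the
critical points of a potential in a compact cobordism, whose incoming boundary has the
homotopy type of $\Delta_0$. We then remove the handles of low index that are not needed.

\begin{lemma}\label{cobordism}
There are an invariant metric whose potential $u$ is a Morse function, a number $C>0$,
and a compact $n$-dimensional manifold with corners $W\subset\{|u|\leq C\}$, with the
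following properties.
\begin{enumerate}
\item $W$ is contractible, and its interior contains $\Crit(u)$.
\item $V=W\cap\{u=-C\}$ is a compact manifold, possibly empty or with boundary, having
the homotopy type of $\Delta_0$.
\item $\partial W$ is the union of $V$, of $W\cap\{u=C\}$, and of a cylinder
$\partial V\times[-C,C]$ on which $u$ is the second projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=A\otimes A'^{-1}$ with $A,A'$ equivariant and very ample. Equip $A$ and $A'$
with the Fubini--Study metrics defined by their monomial bases, and let $u^0$ be the
resulting potential for $L$. Then $e^{2u^0}$ is a rational function of the variables
$t_j=e^{-2x_j}>0$.

The critical set of $u^0$ is compact by Lemma \ref{potential}. Let $\chi$ be a smooth
function with compact support, equal to $1$ near this set. For a small generic
$\epsilon\in\R^n$, the function $u=u^0+\chi\cdot\langle\epsilon,x\rangle$ is Morse.
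Choose $C$ as in Proposition \ref{cells}, and larger than $|u|$ and $|u^0|$ on the
support of $\chi$.

The level set $Y=\{u=-C\}=\{u^0=-C\}$ is a smooth semi-algebraic manifold in the
coordinates $t_j$. The function $\rho=\sum_j(t_j+t_j^{-1})$ is proper on $Y$. By the
semi-algebraic Sard theorem \cite[Thm.~9.6.2]{BCR}, $\rho|_Y$ has finitely many critical
values. Hence, for $R$ large, $V=Y\cap\{\rho\leq R\}$ is a compact manifold with boundary
and
\begin{equation}\label{ends}
Y\simeq V\cup\big(\partial V\times[0,+\infty[\,\big).
\end{equation}

Consider the vector field $\xi=\nabla u/|\nabla u|^2$. Outside a compact neighborhood
$Q$ of $\Crit(u)$, it is bounded, say by $c$. Its flow identifies $\{u\leq-C\}$ with
$Y\times[0,+\infty[$. Together with \eqref{ends} and Proposition \ref{cells}, this gives
(2).

A trajectory of $\xi$ starting at distance more than $2Cc$ from $Q$ stays outside $Q$,
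and moves by at most $2Cc$, during a time $2C$. We may therefore take $R$ so large that
every trajectory starting in the closure of $Y\setminus V$ avoids $Q$ and reaches the
level $u=C$. The flow then embeds $\overline{Y\setminus V}\times[-C,C]$ properly in the
slab $\{|u|\leq C\}$. Let $W$ be the complement, in the slab, of the image of
$(Y\setminus V)\times[-C,C]$.

Property (3) holds by construction, and $\Crit(u)$ lies in the interior of $W$. The set
$W$ is closed. It is bounded, because a distant point of the slab flows backwards to a
distant point of $Y$, which is not in $V$. By \eqref{ends}, the slab deformation
retracts onto $W$. The flow of $\xi$ also retracts $\R^n$ onto the slab. Thus $W$ is
contractible.
\end{proof}

We will use Wall's theorem on geometrical connectivity \cite[Thm.~3]{Wa}, in the
following form. \emph{Let $W'$ be a compact connected smooth $n$-manifold, and let
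$V'\subset\partial W'$ be a compact connected submanifold of dimension $n-1$. If the
pair $(W',V')$ is $k$-connected and $k\leq n-4$, then $W'$ is obtained from
$V'\times[0,1]$ by attaching handles of index greater than $k$.}

\begin{prop}\label{upper}
\begin{enumerate}
\item If $n\geq5$, there is an invariant metric $h$ for which $0$ is a regular value,
$\nu_0(h)=b_0(0;\C)$ and $\nu_1(h)=b_1(0;\C)$.
\item If $n\geq6$ and $\Delta_0$ is non-empty, connected and simply connected, then
$\nu_2(L)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $u$, $W$ and $V$ from Lemma \ref{cobordism}. Recall the usual correspondence
between handles and critical points (see \cite[\S3]{Mi}; the cylinder
$\partial V\times[-C,C]$ is left untouched). It associates with any handle decomposition
of $W$ on $V\times[0,1]$ a Morse function on $W$ which equals $u$ near $\partial W$ and
has one critical point of index $q$ for each handle of index $q$. We extend this
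function by $u$ outside $W$. The result differs from $u$ only on a compact set, so it is
the potential of an invariant metric. By Lemma \ref{reduction}, it is enough to find
suitable handle decompositions.

(1) If $V$ is empty, then $b_0(0;\C)=1$ and $b_1(0;\C)=0$. In this case let $W_1$ be a
ball in the interior of $W$, regarded as a $0$-handle.

If $V$ has $k\geq1$ components, then $b_0(0;\C)=0$ and $b_1(0;\C)=k-1$. In this case
choose $k-1$ disjoint embedded arcs in $W$ which join these components in the pattern of
a tree. Let $W_1$ be the union of a collar of $V$ and of $1$-handles around the arcs.

In both cases, let $W'$ be the closure of $W\setminus W_1$ and let $V'=W'\cap W_1$. Then
$V'$ is connected. The manifold $W'$ is connected and simply connected, because $W$ is
contractible and we have removed neighborhoods of points or arcs in dimension $n\geq5$.
So $(W',V')$ is $1$-connected. By Wall's theorem, $W$ is obtained from $W_1$ by
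attaching handles of index at least $2$.

(2) Since $W$ is contractible and $V$ is connected and simply connected, the pair
$(W,V)$ is $2$-connected. Wall's theorem gives a decomposition with no handle of index
at most $2$.
\end{proof}

\section{Toric pairs with prescribed topology}\label{sect-examples}

In Section \ref{sect-zero}, we prescribe the complex $\Delta_0$. In Section
\ref{sect-all}, we arrange that no other complex $\Delta_\ell$ contributes to the
cohomology in low degrees.

\subsection{The complex of the weight zero}\label{sect-zero}

\begin{lemma}\label{realize}
Let $\Sigma'$ be a smooth projective fan in $\R^n$, and let $K$ be a subcomplex of its
simplicial sphere. There is a toric pair of dimension $n$, with all $a_v=\pm1$, for
which $\Delta_0$ is the barycentric subdivision of $K$. In particular, this applies to
every complex $K$ with at most $n+1$ vertices and of dimension less than $n$.
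\end{lemma}

\begin{proof}
Perform the star subdivision of every cone of $\Sigma'$ of dimension at least $2$, in
order of decreasing dimension. Each step is the blow-up of a smooth invariant
subvariety, so the resulting fan $\Sigma$ is smooth and projective. Its sphere is the
barycentric subdivision of the sphere of $\Sigma'$. It has one vertex $v_\sigma$ for
each simplex $\sigma$, namely the sum of the generators of $\sigma$.

Put $a_{v_\sigma}=-1$ if $\sigma\in K$, and $a_{v_\sigma}=1$ otherwise. The full
subcomplex on the negative vertices consists of the chains of simplices of $K$, as
required. For the last assertion, take the fan of $\PP^n$, whose sphere is the boundary
of the $n$-simplex.
\end{proof}

\begin{lemma}\label{projective-planes}
Let $n\geq5$, $0\leq j\leq n-5$ and $k\geq1$. There is a toric pair of dimension $n$,
satisfying Assumption \ref{assum}, for which $\Delta_0$ is the $j$-fold suspension of a
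disjoint union of $k$ copies of $\R\PP^2$. For this pair and for $q\in\{j+2,j+3\}$,
\[
b_q(0;\C)=0,\qquad b_q(0;\F_2)=k .
\]
\end{lemma}

\begin{proof}
Suppose first that $n=5$. After enough barycentric subdivisions, the fan of $\PP^5$ has
$k$ maximal cones of which no two share a ray. Take the star subdivision of each of
them. This produces $k$ disjoint sets of six vertices, each of which spans the whole
$2$-skeleton of a $5$-simplex. Each set thus carries a copy of the six-vertex
triangulation of $\R\PP^2$. We apply Lemma \ref{realize} to the union of these copies.

For general $n$, take the product with $n-5$ copies of $\PP^1$. Give both rays the
coefficient $-1$ on $j$ of these copies, and the coefficient $1$ on the others. The
sphere of a product fan is the join of the spheres of the factors. So each factor of the
first kind suspends $\Delta_0$, and the others leave it unchanged.

The values of $b_q$ follow from the cohomology of $\R\PP^2$ in degrees $1$ and $2$,
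which is zero over $\C$ and one-dimensional over $\F_2$.
\end{proof}

\subsection{The other weights}\label{sect-all}

\begin{prop}\label{bundle}
Let $K$ be a finite simplicial complex and let $m\geq1$. There is a toric pair
satisfying Assumption \ref{assum} such that $\Delta_0$ is homeomorphic to $K$ and, for
every $\ell$, one of the following holds:
\begin{enumerate}
\item $\Delta_\ell=\Delta_0$;
\item $b_j(\ell;\F)=0$ for all $j<m$ and all fields $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{realize}, there are a smooth projective fan $\Sigma'$ in some $\R^k$ and
coefficients $a'_v=\pm1$ whose negative vertices span a subdivision of $K$. Let
$e_1,\dots,e_k$ be the basis of $\Z^k$. For each of the $2k$ symbols $\iota=(i,\pm)$,
take a copy of $\Z^m$ with basis $f_{\iota,1},\dots,f_{\iota,m}$. In the direct sum of
$\Z^k$ and of these copies, put
\[
f_{\iota,0}=\pm e_i-f_{\iota,1}-\dots-f_{\iota,m}.
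\]
Let $\Sigma$ consist of the cones generated by a cone of $\Sigma'$ together with, for
each $\iota$, a proper subset of $\{f_{\iota,0},\dots,f_{\iota,m}\}$.

This is the fan of a locally trivial bundle $M\to(\PP^m)^{2k}$ whose fiber is the toric
manifold of $\Sigma'$ \cite[Thm.~3.3.19]{CLS}. Thus $M$ is smooth. An equivariant ample
line bundle on the fiber induces a relatively ample line bundle on $M$, so $M$ is
projective. The sphere of $\Sigma$ is the join of the sphere of $\Sigma'$ and of $2k$
boundaries of $m$-simplices.

Choose an integer $N$ such that $N>(m+1)\|v\|_1$ for all the generators $v$ of
$\Sigma'$. Give $v$ the coefficient $Na'_v$, and give each $f_{\iota,j}$ the coefficient
$1$. Then $\Delta_0$ is a subdivision of $K$.

For any $\ell$, the complex $\Delta_\ell$ is the join of a subcomplex of the sphere of
$\Sigma'$ and of $2k$ complexes $S_\iota$. Here $S_\iota$ is a full subcomplex of the
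boundary of an $m$-simplex. So it is a non-empty simplex, the whole $(m-1)$-sphere, or
the empty complex.

If some $S_\iota$ is a non-empty simplex, then $\Delta_\ell$ is contractible, and (2)
holds. If some $S_\iota$ is the whole sphere, then $\Delta_\ell$ is the $m$-fold
suspension of a possibly empty complex. Its reduced cohomology vanishes in degrees less
than $m-1$, and (2) holds again.

Otherwise all the $S_\iota$ are empty, that is, $1+\langle\ell,f_{\iota,j}\rangle\geq0$
for all $\iota$ and $j$. Summing over $j$ gives
\[
m+1\pm\langle\ell,e_i\rangle\geq0\qquad\text{for }1\leq i\leq k.
\]
Hence $|\langle\ell,v\rangle|\leq(m+1)\|v\|_1<N$ for each generator $v$ of $\Sigma'$.
Then $Na'_v+\langle\ell,v\rangle$ has the sign of $a'_v$, and (1) holds.
\end{proof}

\section{Proof of the main results}\label{sect-proofs}

We treat Puchol's inequalities in Section \ref{sect-proof-red} and Demailly's formula in
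Section \ref{sect-proof-dem}. Section \ref{sect-positive} deals with reductions of
positive dimension.

\subsection{Proof of Theorems \ref{thm-reduction} and \ref{thm-undecidable}}
\label{sect-proof-red}

\begin{proof}[Proof of Theorem \ref{thm-reduction}]
(1) For $q=0,1$, combine \eqref{nu-bound}, Proposition \ref{upper}(1) and
\eqref{invariant-part}.

Replacing $(L,h)$ by its dual changes $u$ into $-u$. Thus $\nu_q(L)=\nu_{n-q}(L^{-1})$.
By Assumption \ref{assum}, the complexes $\Delta_0$ of $L$ and of $L^{-1}$ are full
subcomplexes of the sphere $\Delta$ on complementary sets of vertices. Each is therefore
a deformation retract of the complement of the other. Alexander duality and
\eqref{invariant-part} give
\[
\dim H^q(M,L)^G=\dim H^{n-q}(M,L^{-1})^G .
\]
This settles $q=n-1$ and $q=n$.

(2) Choose $j$ with $0\leq j\leq n-5$ and $q\in\{j+2,j+3\}$, and take the pair of Lemma
\ref{projective-planes}. By \eqref{invariant-part}, $H^q(M,L^p)^G=0$ for all $p\geq1$.
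By \eqref{nu-bound} with $\F=\F_2$, we have $\nu_q(L)\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-undecidable}]
From a finite presentation of a group $\Gamma$, one constructs a finite connected
simplicial complex $K$ of dimension at most $2$ with $\pi_1K=\Gamma$. Choose $n\geq6$
such that $K$ has at most $n+1$ vertices. The proof of Lemma \ref{realize} explicitly
produces a toric pair of dimension $n$ with $\Delta_0\simeq K$. By \eqref{pi1-bound} and
Proposition \ref{upper}(2),
\begin{equation}\label{trivial}
\nu_2(L)=0\iff\Gamma=\{1\}.
\end{equation}

Suppose that an algorithm as in the statement exists. We first compute
$\dim H^2(M,L)^G=\dim H^1(K;\C)$. If this number is positive, then $\Gamma$ is
non-trivial. If it is zero, the algorithm tells us whether $\nu_2(L)=0$, and hence, by
\eqref{trivial}, whether $\Gamma$ is trivial. This contradicts the Adian--Rabin theorem
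\cite{Ra}, by which the triviality of a finitely presented group is undecidable.

The last assertion follows, since $\dim H^2(M,L)^G$ is computable by
\eqref{invariant-part}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-demailly}}\label{sect-proof-dem}

By the universal coefficient theorem, $b_q(\ell;\F_2)\geq b_q(\ell;\C)$ for every
$\ell$. Under Assumption \ref{assum}, $\Delta_\ell=\Delta_0$ on the open neighborhood
$\mathcal C_0$ of $0$. So \eqref{all-char} and \eqref{hhat} give
\begin{equation}\label{gap}
I_q^G(L)\geq\wh h^q(M_{\F_2},L)\geq\wh h^q(M,L)
+n!\,\vol(\mathcal C_0)\big(b_q(0;\F_2)-b_q(0;\C)\big).
\end{equation}

(1) Apply \eqref{gap} to the pair of Lemma \ref{projective-planes}, with $k=1$ and with
$j$ chosen so that $q\in\{j+2,j+3\}$.

When $n=5$, we can also apply Lemma \ref{realize} directly to the fan of $\PP^5$ and to
the six-vertex projective plane. Then $M$ is the permutohedral fivefold, and all the
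coordinates of the vectors $v$ lie in $\{-1,0,1\}$. Thus $\mathcal C_0$ contains the
ball $\{\|\ell\|_1<1\}$, whose volume is $2^5/5!$. This gives the gap $32$ stated in the
introduction.

(2) Let $K$ triangulate the $(q-2)$-fold suspension of $\R\PP^2$, and apply Proposition
\ref{bundle} with $m=q+1$. The reduced complex cohomology of $K$ is zero. Hence
$b_j(\ell;\C)=0$ for all $\ell$ and all $j\leq q$. By \eqref{demazure},
$H^j(M,L^p)=0$ for $j\leq q$ and $p\geq1$. On the other hand $b_q(0;\F_2)=1$, so
$I_q^G(L)>0$ by \eqref{gap}.

(3) Let $K$ triangulate the presentation complex of
\[
\Gamma=\langle\alpha,\beta\mid\alpha^5=(\alpha\beta)^2,\ \beta^3=(\alpha\beta)^2\rangle .
\]
The matrix of exponent sums has rows $(3,-2)$ and $(-2,1)$, and its determinant is $-1$.
So $K$ is acyclic over $\Z$. The group $\Gamma$ is non-trivial, as it maps onto the
alternating group $A_5$.

Take the pair given by Proposition \ref{bundle} for $K$ and $m$. In both cases of that
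proposition, $b_j(\ell;\F)=0$ for all $j<m$ and all fields $\F$. By \eqref{demazure},
$H^j(M_\F,L^p)=0$ for $j<m$ and $p\geq1$. Finally, \eqref{pi1-bound} gives
\[
I_2^G(L)\geq n!\,\vol(\mathcal C_0)>0.
\]
This completes the proof of Theorem \ref{thm-demailly}.\qed

\subsection{Reductions of positive dimension}\label{sect-positive}

The reductions in Theorem \ref{thm-reduction} are finite sets. We now check that this is
not the reason why \eqref{puchol} fails to be sharp.

\begin{prop}
Let $(M,L)$, $q$ and $k$ be as in Theorem \ref{thm-reduction}(2), and let $e\geq1$. Put
$M'=M\times\PP^e$ and $L'=L\boxtimes\OO(1)$, with $G$ acting on the first factor. Then
$H^q(M',L'^p)^G=0$ for all $p\geq1$. Moreover, for every invariant metric on $L'$
satisfying the hypotheses of \eqref{puchol}, the reduction has dimension $e$ and
\[
\int_{M'_G(q-r)}(-1)^{q-r}\omega_G^e\geq k .
\]
\end{prop}

\begin{proof}
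The vanishing follows from the K\"unneth formula.

For $z\in\PP^e$, let $u^z$ be the potential of the metric induced on
$L'|_{M\times\{z\}}\simeq L$. The moment map of $L'$ restricts on $M\times\{z\}$ to the
moment map of this metric. By Lemma \ref{reduction},
\[
M'_G=\{(x,z)\,:\,x\in\Crit(u^z)\}.
\]
The non-degeneracy hypothesis on the orbits means that each $u^z$ is a Morse function.
By the implicit function theorem, the projection $M'_G\to\PP^e$ is a local
diffeomorphism. Since $M'_G$ is compact and $\PP^e$ is simply connected, each component
of $M'_G$ maps bijectively onto $\PP^e$. Thus at least $\nu_q(L)\geq k$ components have
$r=q$.

Let $Z$ be one of these components. For $\sigma\in H^0(\PP^e,\OO(p))$, the section
$s^p\boxtimes\sigma$ is invariant and holomorphic near $\mu^{-1}(0)$. It descends to a
holomorphic section of $L_G'^{\,p}$ on $Z$. This section is non-zero if $\sigma\neq0$,
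because $s$ has no zero on the open orbit and $Z$ maps onto $\PP^e$. Hence
$\wh h^0(Z,L'_G)\geq1$. Demailly's weak inequality on $Z$ in degree $0$ then gives
\[
\int_{Z(0)}\omega_G^e\geq1 .
\]
The contributions of all the other components to the integral are non-negative. Summing
over the components proves the proposition.
\end{proof}

\end{document}
```
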